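# Doubly Integrable Fredholm Operators and $SL_2$–Dual Isomonodromic Deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kernel is called doubly integrable if its commutators with both generators of the Weyl algebra have finite rank. Every such kernel is shown to be, up to finite rank, of Lax type, that is, built from solutions of a linear pencil over the Weyl algebra. Kernels of Lax type are considered on arcs belonging to any number of directions in the phase plane. For all but finitely many choices of a direction as spectral variable, the resolvent defines an isomonodromic family of rational connections, whose times are the endpoints and slopes of the arcs. These families differ in rank and pole structure, but the Fredholm determinant is the Jimbo–Miwa–Ueno $\tau$–function of each, with no correction factor. The duality theorem of Harnad and Its is the case of two directions and an empty pencil. With $k$ directions one obtains determinant solutions of Boalch's $k$–partite systems, and Lax pairs at every observation time for multi-time gap probabilities of the sine, Airy and Pearcey processes.

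## 1. Introduction

### 1a. Fredholm Determinants and Dual Isomonodromic Systems

The monodromy preserving deformations of the connection
$$
\frac{\partial}{\partial\lambda}-B-\sum_{j}\frac{N_j}{\lambda-\alpha_j},\qquad B=\operatorname{diag}(\beta_1,\beta_2,\dots),\tag{1.1}
$$
with times $\alpha_j,\beta_a$, form the system of [JMMS]. The same system deforms a second connection, in which the two sets of times are exchanged [H].

Harnad and Its [HI] found the operator counterpart of this symmetry. For a class of integrable kernels in the sense of [IIKS], built from exponentials, they identified the Fredholm determinant with a $\tau$–function of (1.1). Their duality theorem concerns the kernels
$$
\sum_{j,a}c_{ja}\,\mathbf 1_j(y)\int_{\beta_{2a-1}}^{\beta_{2a}}e^{z(x-y)}dz,\tag{1.2}
$$
where $\mathbf 1_j$ is the characteristic function of an arc from $\alpha_{2j-1}$ to $\alpha_{2j}$. The Fourier–Laplace transform of (1.2) is again integrable, belongs to the dual connection, and has the same determinant.

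The two halves of this picture have been developed separately. Kernels built from general rational systems, on arcs in one variable, are treated in [TW1, P, BD]. Closed systems of equations for multi-time Dyson processes were derived in [TW2], and an isomonodromic description of the Airy and Pearcey cases, in the Fourier variable, was given in [BC]. Determinant formulae of a different kind, for generic monodromy, appear in [CGL].

On the side of connections, the duality was extended to higher order poles in [W, Y], and dual $\tau$–functions were compared in an example in [AM]. Closest to this paper is Boalch [B], who enlarged the duality to an action of $SL_2(\mathbb C)$ on systems attached to complete $k$–partite graphs, (1.1) being the case $k=2$. To our knowledge, no Fredholm determinant has been attached to this larger symmetry, and the operators that are integrable together with their Fourier transforms have not been determined.

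Both problems are treated here. The kernel (1.2) involves arcs in two variables, position and frequency. We allow arcs in any number of linear combinations of the two, over an arbitrary vacuum. The resolvent determines one linear pencil (Theorem 2.1), which gives an isomonodromic family in every regular direction (Theorem 2.2). The Fredholm determinant is the $\tau$–function of each of these families (Theorems 2.4 and 3.1). Conversely, up to finite rank, there are no other doubly integrable kernels (Theorem 3.2). Applications are given in Section 4. Throughout, the arcs are compact and the vacuum is not deformed.

The commutator calculus is that of [IIKS, TW1, TW2], and the use of pencils over the Weyl algebra comes from [B]. The relations (1.5) and (2.6) are analogues of the vessel and linkage conditions for commuting operators [LKMV]. The module constructed in Section 2a is a form of the Zakharov–Shabat dressing method.

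### 1b. Doubly Integrable Kernels and Linear Pencils

Let $\mathbb A$ be the Weyl algebra generated by $P,Q$ with $[P,Q]=1$, and let $E=\mathbb CP+\mathbb CQ$. A *frame* is a pair $(X,Y)$ in $E$ with $[Y,X]=1$, and its *direction* is the line $\mathbb CX$. The group $SL_2(\mathbb C)$ acts simply transitively on frames.

Let $\Sigma$ be a disjoint union of $m$ simply connected plane domains, called *sheets*. The sheets are sorted into $k$ classes, which carry frames $(X_i,Y_i)$ with distinct directions. The space $\mathcal O$ of holomorphic functions on $\Sigma$ is both a left and a right $\mathbb A$–module. On sheets of class $i$ the actions are
$$
X_ih=xh,\quad Y_ih=h',\qquad hX_i=xh,\quad hY_i=-h',\tag{1.3}
$$
and a general $e\in E$ acts through $e=[Y_i,e]X_i+[e,X_i]Y_i$.

Let $K(\xi,\eta)$ be a holomorphic kernel on $\Sigma\times\Sigma$, and let $x,y$ be the coordinates of $\xi,\eta$. Put $[e,K]=eK-Ke$, with the left action in $\xi$ and the right action in $\eta$. If both points are in class $i$, then
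$$
[X_i,K]=(x-y)K,\qquad [Y_i,K]=(\partial_x+\partial_y)K.
$$
We call $K$ *doubly integrable* if every $[e,K]$ has finite rank, that is, is a finite sum of products of a function of $\xi$ and a function of $\eta$.

A *pencil* of size $r\ge0$ is a matrix over $\mathbb A$ of the form
$$
L=M(X)Y-M(Y)X-N,\tag{1.4}
$$
where $N\in\mathfrak{gl}(r)$, the map $M:E\to\mathfrak{gl}(r)$ is linear, and $\det M(e)\not\equiv0$. This expression does not depend on the frame. The kernel $K$ is of *Lax type*, with *vacuum* $L$, if there are a column $f$ and a row $g$ with entries in $\mathcal O$ such that
$$
Lf=0,\qquad gL=0,\qquad [e,K](\xi,\eta)=g(\eta)M(e)f(\xi)\quad(e\in E).\tag{1.5}
$$

To read $L$ in a frame, put $X=\lambda$ and $Y=\partial_\lambda$. Then $L=M(X)\partial_\lambda-C(\lambda)$, where $C=\lambda M(Y)+N$. After multiplying $L$ on both sides by constant invertible matrices, and $f,g$ by their inverses, we may assume that $M(X)=M_1\oplus0$ with $M_1$ invertible. The frame is *regular* if
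$$
\Delta(\lambda):=\det C_{22}(\lambda)\not\equiv0 .
$$
The second block of unknowns can then be eliminated, leaving the connection $\partial_\lambda-U_{\rm vac}$ with
$$
U_{\rm vac}=M_1^{-1}\left(C_{11}-C_{12}C_{22}^{-1}C_{21}\right).\tag{1.6}
$$
Every frame with $\det M(X)\ne0$ is regular, so regularity fails in at most $r$ directions.

## 2. Kernels of Lax Type and Isomonodromic Deformations

Let $K$ be of Lax type. On each sheet choose a smooth simple arc $\Gamma_j$ with distinct endpoints, and let $\Gamma$ be the union of these arcs. Denote the $n=2m$ endpoints by $t_a$. Put $\epsilon_a=1$ for a terminal point and $\epsilon_a=-1$ for an initial point, and let $(X_a,Y_a)$ be the frame of the sheet containing $t_a$.

Composition by integration over $\Gamma$ is written $\circ$. We work locally, where
$$
\tau:=\det(I-K)_{L^2(\Gamma)}\ne0 .
$$
The resolvent kernel is then holomorphic on $\Sigma\times\Sigma$ and satisfies
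$$
R=K+K\circ R=K+R\circ K.\tag{2.1}
$$

The deformation parameters are the $t_a$ and the *slopes* $s_i$, defined by $X_i=X_i^0-s_iY_i$ with $X_i^0,Y_i$ fixed. A slope may vary provided $L$ stays fixed and $f,g,K$ depend holomorphically on it through the heat equations
$$
\partial_{s_i}f=\tfrac12\theta_if'',\qquad \partial_{s_i}g=-\tfrac12\theta_ig'',\qquad
\partial_{s_i}K=\tfrac12\big(\theta_i(\xi)K_{xx}-\theta_i(\eta)K_{yy}\big),\tag{2.2}
$$
where $\theta_i$ is the characteristic function of class $i$. Otherwise it is held constant. The differential in the parameters is written $d$. Endpoints on different sheets of one class may have equal coordinates, in which case they move together. Matrix kernels are included in this way.

### 2a. The dressed pencil

Put $F=f+R\circ f$ and $G=g+g\circ R$. Extend these to vectors of length $r+n$:
$$
\mathbf F(\xi)=\begin{pmatrix}F(\xi)\\ \big(R(\xi,t_a)\big)_a\end{pmatrix},\qquad
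\mathbf G(\eta)=\Big(G(\eta),\ \big(R(t_a,\eta)\big)_a\Big).\tag{2.3}
$$
Let $\mathbf W$ be the square matrix whose upper left block is $\int_\Gamma Fg$, whose column $a$ is $\mathbf F(t_a)$, and whose row $a$ is $\mathbf G(t_a)$. Thus $\mathbf W_{ab}=R(t_b,t_a)$. Define
$$
\mathbf M(e)=M(e)\oplus\operatorname{diag}\big(-\epsilon_a[e,X_a]\big),\tag{2.4}
$$
$$
\mathbf N^0=N\oplus\operatorname{diag}(\epsilon_at_a),\tag{2.5}
$$
$$
\mathbf N=\mathbf N^0+\mathbf M(X)\mathbf W\mathbf M(Y)-\mathbf M(Y)\mathbf W\mathbf M(X).\tag{2.6}
$$
Let $\mathbf L^0$ and $\mathbf L$ be the pencils formed from $(\mathbf M,\mathbf N^0)$ and $(\mathbf M,\mathbf N)$. They do not depend on the frame, and $\mathbf L^0=L\oplus\operatorname{diag}(\epsilon_a(X_a-t_a))$.

**Theorem 2.1:** *The resolvent satisfies*
$$
[e,R](\xi,\eta)=\mathbf G(\eta)\mathbf M(e)\mathbf F(\xi),\qquad \mathbf L\mathbf F=0.\tag{2.7}
$$

*Proof:* For any holomorphic kernel $H$, integration by parts gives
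$$
[e,K\circ H]=[e,K]\circ H+K\circ[e,H]-\sum_a\epsilon_a[e,X_a]\,K(\cdot,t_a)H(t_a,\cdot).
$$
Apply this to $R=K+K\circ R$ and compose on the left with $I+R$. The first identity follows.

For the second we construct an $\mathbb A$–module, which will also be used below. Let $\mathcal V=\mathbb A^r/\mathbb A^rL$, and let $v$ be its column of generators, so that $Lv=0$. There is an $\mathbb A$–linear map $\mathcal V\to\mathcal O$, written $\psi\mapsto\psi[f]$, that sends $v$ to $f$.

Functionals on $\mathcal O$ form a left module by $\langle u,e\varphi\rangle=\langle ue,\varphi\rangle$. Let $\mathcal D_0$ be the submodule generated by the evaluations $\delta_a$ at the $t_a$. Let $\mathcal D$ consist of the functionals
$$
\langle u,\varphi\rangle=\int_\Gamma uh+\langle u,\varphi_0\rangle,\qquad h\in\mathcal O,\quad\varphi_0\in\mathcal D_0 .
$$
The pair $(h,\varphi_0)$ is determined by $\varphi$. Indeed, if $\varphi$ annihilates the polynomials on a sheet, its Cauchy transform vanishes off the arc. The jump then gives $h=0$, and the poles give $\varphi_0=0$ on that sheet. Integration by parts shows that $e\varphi$ corresponds to the pair
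$$
\Big(eh,\ \ e\varphi_0-\sum_a\epsilon_a[e,X_a]h(t_a)\delta_a\Big).\tag{2.8}
$$

On $\mathcal N=\mathcal V\oplus\mathcal D$ define
$$
e(\psi,\varphi)=\big(e\psi+\langle g,\varphi\rangle M(e)v,\ e\varphi\big).\tag{2.9}
$$
The commutator of the operators $Y$ and $X$ differs from the identity by $\langle g,\varphi\rangle Lv-\langle gL,\varphi\rangle v=0$. Hence $\mathcal N$ is an $\mathbb A$–module.

Put $(K\varphi)(\xi)=\langle K(\xi,\cdot),\varphi\rangle$. By (1.5),
$$
e(K\varphi)=K(e\varphi)+\langle g,\varphi\rangle M(e)f.
$$
The two maps $\mathcal N\to\mathcal O$ given by $h$ and by $\psi[f]+K\varphi$ are therefore $\mathbb A$–linear, and
$$
\mathcal W=\{(\psi,\varphi)\in\mathcal N:\ h=\psi[f]+K\varphi\}\tag{2.10}
$$
is a submodule. Since $\tau\ne0$, the equation in (2.10) has the unique solution $h=(I+R)\circ(\psi[f]+K\varphi_0)$. So the map
$$
\pi:\mathcal W\to\mathcal V\oplus\mathcal D_0,\qquad \pi(\psi,\varphi)=(\psi,\varphi_0),
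$$
is a linear bijection. Its target is the module presented by $\mathbf L^0$, with the column of generators $\mathbf v=(v;\delta_a)$.

For $\Phi=(\psi,\varphi)$ let $w(\Phi)$ be the row $(\langle g,\varphi\rangle,\,h(t_a))$. Formulae (2.8) and (2.9) combine to give
$$
\pi(e\Phi)=e\,\pi(\Phi)+w(\Phi)\mathbf M(e)\mathbf v.\tag{2.11}
$$
Let $\Psi$ be the column of elements of $\mathcal W$ with $\pi\Psi=\mathbf v$. Its $h$–part is $\mathbf F$, and $w(\Psi)=\mathbf W$. By (2.6) and (2.11), $\pi(\mathbf L\Psi)=\mathbf L^0\mathbf v=0$. Hence
$$
\mathbf L\Psi=0,\tag{2.12}
$$
and the $h$–part of this equation is $\mathbf L\mathbf F=0$. Q.E.D.

### 2b. Deformation of endpoints and slopes

Fix a regular frame $(X,Y)$. If its direction is that of class $i$, we take $(X,Y)=(X_i,Y_i)$ and hold $s_i$ fixed. The endpoints of that class are called *parallel*, and are assumed to avoid the zeros of $\Delta$. All other endpoints are called *transversal*.

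Let block 1 consist of the indices of $M_1$ and the transversal endpoints, and block 2 of the remaining indices. Then $\mathbf M(X)=\mathbf M_1\oplus0$ with $\mathbf M_1$ invertible. Put $\mathbf C=\lambda\mathbf M(Y)+\mathbf N$. The terms of (2.6) containing $\mathbf W$ have zero $(2,2)$ block, so
$$
\mathbf C_{22}=C_{22}\oplus\operatorname{diag}\big(-\epsilon_a(\lambda-t_a)\big).
$$
For parallel $a$, the corresponding column of $\mathbf C_{12}$ is $-\epsilon_a\mathbf M_1\mathbf F_1(t_a)$, and the corresponding row of $\mathbf C_{21}$ is $\epsilon_a\mathbf G_1(t_a)\mathbf M_1$. Elimination as in (1.6) therefore reduces $\mathbf L$ to $\partial_\lambda-U$, where
$$
U(\lambda)=U_*(\lambda)+\sum_{a\ \rm parallel}\frac{A_a}{\lambda-t_a},\qquad A_a=-\epsilon_a\mathbf F_1(t_a)\mathbf G_1(t_a)\mathbf M_1.\tag{2.13}
$$
The finite poles of $U_*$ are among the zeros of $\Delta$. The rank of this connection is $\operatorname{rank}M(X)$ plus the number of transversal endpoints.

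For transversal $a$, put
$$
\mu_a=[Y_a,X],\qquad \nu_a=[X,X_a]\neq0,\qquad \kappa_a=[Y,X_a],
$$
so that $X=\mu_aX_a+\nu_aY_a$. The same elimination reduces $\mathbf L^0$ to $\partial_\lambda-U^0$, where
$$
U^0=U_{\rm vac}\oplus\operatorname{diag}(q_a'),\qquad q_a(\lambda)=\frac{\kappa_a\lambda^2/2-t_a\lambda}{\nu_a}.\tag{2.14}
$$

**Theorem 2.2:** *The family $\partial_\lambda-U$ is isomonodromic. More precisely, there is a matrix of one–forms*
$$
V=-\sum_{a\ \rm parallel}\frac{A_a\,dt_a}{\lambda-t_a}+V_*(\lambda),
$$
*with $V_*$ polynomial of degree at most two in $\lambda$, such that*
$$
dU-\partial_\lambda V+[U,V]=0,\qquad dV=V\wedge V.\tag{2.15}
$$

*Proof:* After localizing at $\mathbb C[X]\setminus\{0\}$, the module presented by $\mathbf L^0$ becomes that of the connection (2.14), with basis $\mathbf v_1$. The components of $\mathbf v_1$ thus span a free $\mathbb C[X]$–module $\Lambda^0$. This module contains all of $\mathbb A\delta_a$ for transversal $a$, because $X^\ell\delta_a=\nu_a^\ell Y_a^\ell\delta_a+$ lower derivatives.

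By (2.11),
$$
\pi(X^\ell\Psi_1)=X^\ell\mathbf v_1+(\text{terms of lower degree in }\Lambda^0).
$$
Hence $\pi^{-1}\Lambda^0$ is a free $\mathbb C[X]$–module with basis $\Psi_1$. In the localization of $\mathcal W$, equation (2.12) gives $Y\Psi_1=U(X)\Psi_1$.

Now consider holomorphic families of elements. On $\mathcal O$ and on $\mathcal D$ put
$$
\nabla_{t_a}=\partial_{t_a},\qquad \nabla_{s_i}=\partial_{s_i}-\tfrac12\theta_iY_i^2,
$$
and on the constant module $\mathcal V$ let $\nabla$ be ordinary differentiation. These operators commute with each other. They commute with $\mathbb A$, because in class $i$ the element $X_i^0$ acts as $x+s_i\partial_x$, which commutes with $\partial_{s_i}-\frac12\partial_x^2$.

By (2.2),
$$
\nabla f=0,\qquad d\langle g,\varphi\rangle=\langle g,\nabla\varphi\rangle,\qquad \nabla(K\varphi)=K\nabla\varphi .
$$
Also, the $h$–part of $\nabla\varphi$ is $\nabla h$. It follows that $\nabla$ commutes with the action (2.9) and preserves $\mathcal W$.

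The $\mathcal V$–part of $\nabla\Psi_1$ vanishes. Its $\mathcal D_0$–part consists of derivatives of order at most two at the endpoints affected by the deformation. For a transversal endpoint or slope, therefore, $\pi(\nabla\Psi_1)$ lies in $\Lambda^0$ and has degree at most two. This defines $V_*$.

For parallel $a$ we have $\pi(\nabla_{t_a}\Psi_1)=\epsilon_a\mathbf F_1(t_a)\delta_a$, so that $\nabla_{t_a}\Psi_1=\epsilon_a\mathbf F_1(t_a)\Psi_a$. Row $a$ of (2.12) reads
$$
(X-t_a)\Psi_a=\mathbf G_1(t_a)\mathbf M_1\Psi_1 .
$$
Thus $\nabla\Psi_1=V(X)\Psi_1$ in the localization. The operators $Y$ and $\nabla$ commute, and the components of $\Psi_1$ are independent over $\mathbb C(X)$. This gives (2.15). Q.E.D.

### 2c. The formal solution at infinity

**Lemma 2.3:** *There is a formal series $\chi=I+\chi_1\lambda^{-1}+\chi_2\lambda^{-2}+\cdots$ such that $\chi'=U\chi-\chi U^0$. For each transversal endpoint it satisfies*
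$$
(\chi^{-1}\chi')_{aa}=\epsilon_a\nu_a\left(\frac{R}{\lambda^2}+\frac{2\mu_at_aR+\nu_a(R_x-R_y)}{\lambda^3}\right)+O(\lambda^{-4}),\tag{2.16}
$$
*where $R$ and its derivatives are evaluated at $(t_a,t_a)$.*

*Proof:* Tensor $\mathcal V\oplus\mathcal D_0$ with $\mathbb C((X^{-1}))$ over $\mathbb C[X]$. The result has basis $\mathbf v_1$, and $Y\mathbf v_1=U^0(X)\mathbf v_1$. Map $\mathcal W$ into this space by
$$
T\Phi=\pi(\Phi)+\sum_{\ell\ge0}X^{-\ell-1}\,w(X^\ell\Phi)\,\mathbf M(X)\mathbf v .
$$
By (2.11), $TX=XT$. Consequently $TY-YT$ also commutes with $X$.

Again by (2.11), $(TY-YT)\Phi$ is the sum of three terms: a constant combination of the components of $\mathbf v$, a term $O(X^{-1})\mathbf v_1$, and $Y$ applied to a term $O(X^{-1})\mathbf v_1$. Its degree in $X$ is therefore bounded independently of $\Phi$. Replacing $\Phi$ by $X^\ell\Phi$ with $\ell$ large shows that it is zero. So $T$ is $\mathbb A$–linear.

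Define $\chi$ by $T\Psi_1=\chi(X)\mathbf v_1$. Applying $Y$ gives $\chi'+\chi U^0=U\chi$. The coefficients are $\chi_{\ell+1}=w(X^\ell\Psi_1)_1\mathbf M_1$. Since $(\mathbf M_1)_{aa}=-\epsilon_a\nu_a$, we find
$$
(\chi_1)_{aa}=-\epsilon_a\nu_aR,\qquad (\chi_2)_{aa}=-\epsilon_a\nu_a(\mu_at_aR+\nu_aR_x).
$$
By (2.7) with $e=X$,
$$
(\chi_1^2)_{aa}=-\epsilon_a\nu_a\,\mathbf G(t_a)\mathbf M(X)\mathbf F(t_a)=-\epsilon_a\nu_a^2(R_x+R_y).
$$
Substitution in $\chi^{-1}\chi'=-\chi_1\lambda^{-2}+(\chi_1^2-2\chi_2)\lambda^{-3}+\cdots$ gives (2.16). Q.E.D.

### 2d. The Fredholm determinant as a $\tau$–function

The matrix $V$ is holomorphic at the zeros of $\Delta$, so the local structure of the connection at those points does not vary. By Lemma 2.3, the only formal data at infinity that vary are the exponents $q_a$. The one–form of [JMU] therefore reduces to
$$
\omega=\sum_{t}\tfrac12\operatorname*{res}_{\lambda=t}\operatorname{tr}U^2\,dt\ +\sum_{a\ \rm transversal}[\lambda^{-1}]\,(\chi^{-1}\chi')_{aa}\,dq_a.\tag{2.17}
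$$
Here $t$ runs over the distinct coordinates of the parallel endpoints, and $[\lambda^{-1}]$ extracts the coefficient of $\lambda^{-1}$. We take (2.17) as the definition also when the genericity conditions of [JMU] fail, as they already do for the nilpotent residues of [HI].

*Remark.* The form $\omega$ depends only on the family $U$. Two choices of $\chi$ differ by a formal automorphism $I+O(\lambda^{-1})$ of $\partial_\lambda-U^0$. Row $a$ and column $a$ of such an automorphism are those of the identity, unless $q_a$ is an exponent of $U_{\rm vac}$ at infinity. For given slopes, this exception involves only finitely many values of $t_a$.

**Theorem 2.4:** *In every regular frame,*
$$
d\ln\det(I-K)=\omega.\tag{2.18}
$$

*Proof:* Differentiating the Fredholm series with respect to an endpoint gives $\partial_{t_a}\ln\tau=-\epsilon_aR(t_a,t_a)$. For a slope, (2.1) and (2.2) give
$$
\partial_{s_i}\ln\tau=-\operatorname{tr}\big((I+R)\,\partial_{s_i}K\big)=-\tfrac12\int_\Gamma\theta_i(\xi)\,(R_{xx}-R_{yy})(\xi,\xi)\,d\xi .
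$$
Here $R_{xx}-R_{yy}$ is the derivative of $R_x-R_y$ along the diagonal. Writing $s_a$ for the slope of the class of $t_a$, we obtain
$$
d\ln\tau=-\sum_a\epsilon_a\Big(R\,dt_a+\tfrac12(R_x-R_y)\,ds_a\Big)\Big|_{(t_a,t_a)}.\tag{2.19}
$$
We compare this with (2.17) term by term.

Let $a$ be transversal. From $\partial X_a/\partial s_a=-Y_a$ and $[Y,X]=1$ we get
$$
\frac{\partial\nu_a}{\partial s_a}=\mu_a,\qquad \frac{\partial(\kappa_a/\nu_a)}{\partial s_a}=-\frac1{\nu_a^{2}}.
$$
Hence
$$
dq_a=-\frac{\lambda}{\nu_a}\,dt_a+\frac{\mu_at_a\lambda-\lambda^2/2}{\nu_a^2}\,ds_a .
$$
Multiply by (2.16) and take the coefficient of $\lambda^{-1}$. The terms containing $\mu_a$ cancel, and what remains is the term of (2.19) with index $a$.

Next let $a,b$ range over the parallel endpoints with a given coordinate $t$. Near this point write $U=A/(\lambda-t)+U_{(0)}+\cdots$, where $A=\sum_aA_a$. Let $F_a(x)$ be the restriction of $\mathbf F_1$ to the sheet of $t_a$, and put $G_a=\mathbf G_1(t_a)\mathbf M_1$. Then $A_a=-\epsilon_aF_a(t)G_a$.

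By (2.7), $F_a$ is a holomorphic solution of $F_a'=UF_a$. Also, for $\xi$ on the sheet of $t_a$,
$$
G_bF_a(x)=(x-t)R(\xi,t_b).
$$
It follows that $AF_a(t)=0$, $G_aA=0$ and $G_aF_a'(t)=R(t_a,t_a)$.

The constant term of the differential equation at $x=t$ is $F_a'(t)=AF_a'(t)+U_{(0)}F_a(t)$. Multiplying by $G_a$ gives $G_aU_{(0)}F_a(t)=R(t_a,t_a)$. Therefore
$$
\tfrac12\operatorname*{res}_{\lambda=t}\operatorname{tr}U^2=\operatorname{tr}(AU_{(0)})=-\sum_a\epsilon_aR(t_a,t_a).
$$
Since $ds_a=0$ for parallel endpoints, this accounts for the remaining terms of (2.19). Q.E.D.

## 3. Duality

### 3a. The Duality Theorem

**Theorem 3.1:** *Let $K$ be of Lax type.*

*(i) The isomonodromic families (2.13) belonging to the regular frames are all determined by the single pencil $\mathbf L$. Any two of them have the same form $\omega$ on their common parameter space, and $\det(I-K)$ is their common $\tau$–function.*

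*(ii) Let $\tau^{(i)}$ be the determinant obtained by omitting the arcs of class $i$, and suppose that it is nonzero. Then*
$$
\det(I-K)=\tau^{(i)}\det(I-K_i),\tag{3.1}
$$
*where $K_i$ is an integrable operator on the arcs of class $i$.*

*Proof:* Part (i) follows from Theorems 2.2 and 2.4, since neither $\mathbf L$ nor $\tau$ involves the choice of frame.

For (ii), let $R^{(i)}$ be the resolvent kernel for the remaining arcs. It is defined on all of $\Sigma\times\Sigma$. The Schur complement formula gives (3.1), with $K_i$ the restriction of $R^{(i)}$ to class $i$. The proof of the first identity in (2.7) applies unchanged to $R^{(i)}$. Taking $e=X_i$ shows that $(x-y)K_i$ has finite rank. Q.E.D.

To recover the duality theorem of [HI], take $r=0$ and two classes. The first has frame $(Q,P)$ and arcs from $\alpha_{2j-1}$ to $\alpha_{2j}$. The second has frame $(P,-Q)$, coordinate $z$, and arcs from $\beta_{2a-1}$ to $\beta_{2a}$. Let $K$ vanish within each class, and between the classes put
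$$
K(x,z)=e^{xz},\qquad K(z,y)=c_{ja}e^{-zy}.
$$
Then $[e,K]=0$ and $\tau^{(1)}=\tau^{(2)}=1$. The kernel $K_1$ is (1.2), and $K_2$ is the transpose of the dual kernel of [HI]. In the frame $(Q,P)$ the connection (2.13) is (1.1), and in the frame $(P,-Q)$ it is the adjoint of the dual connection. All other directions give further Lax representations with the same $\tau$–function.

*Remark.* The restriction to the scalar kernels (1.2) is not needed. The general $p\times p$ kernel of Section 2 of [HI] is
$$
\frac{\mathbf f_j^Te^{(x-y)B}\mathbf g_l}{x-y},\qquad \mathbf f_j^T\mathbf g_l=0 .
$$
Use $p$ sheets for each arc of the first class. In the second class use arcs from a common point $\beta_0$ to each $\beta_a$. Take the entries of $\mathbf f_j$ and $\mathbf g_l$ as the coefficients of $e^{xz}$ and $e^{-zy}$. The contribution of $\beta_0$ to $K_1$ cancels by orthogonality, so these kernels also have duals. In this presentation the first connection has twice the rank of (1.1).

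### 3b. The Converse Theorem

Call a function *holonomic* if it is annihilated by a nonzero element of $\mathbb A$. Equivalently, on each sheet it satisfies a nontrivial linear differential equation with polynomial coefficients.

**Theorem 3.2:** *(i) A kernel is doubly integrable if and only if it is the sum of a kernel of Lax type and a kernel of finite rank.*

*(ii) A kernel is of Lax type if and only if $[P,K]$ and $[Q,K]$ are finite sums of products of holonomic functions.*

*Both statements also hold for distribution kernels on $\mathbb R\times\mathbb R$, with $Q=x$, $P=\partial_x$ and with distributions in place of $\mathcal O$.*

*Proof:* We begin with (ii). Suppose $K$ is of Lax type, and choose a frame with $M(X)$ invertible. Then $\mathcal V$ is finitely generated over $\mathbb C[X]$, so for each $\psi\in\mathcal V$ the elements $Y^\ell\psi$ are dependent over $\mathbb C[X]$. The components of $f$ are therefore holonomic, and the same argument applies to $g$.

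Conversely, let $\mathcal F_0$ and $\mathcal G_0$ be spanned by the holonomic factors, in $\xi$ and $\eta$ respectively, that occur in the two commutators. Let $\mathcal F_\ell$ and $\mathcal G_\ell$ be the spaces obtained by applying elements of $\mathbb A$ of degree at most $\ell$.

The graded module $\bigoplus_\ell\mathcal F_\ell/\mathcal F_{\ell-1}$ over $\mathbb C[P,Q]$ is generated in degree zero. It is killed by a nonzero homogeneous polynomial, namely the product of the leading symbols of annihilators of the generators. The same holds for the $\mathcal G_\ell$. Choose a frame such that $X$ divides neither polynomial. Then for large $\ell$,
$$
Y\mathcal F_\ell\subset X\mathcal F_\ell+\mathcal F_\ell,\qquad \mathcal G_\ell Y\subset\mathcal G_\ell X+\mathcal G_\ell .
$$
Let $f$ and $g$ be bases of these two spaces. The inclusions say that $L_ff=0$ and $gL_g=0$ for square pencils $L_f,L_g$ in which the coefficient of $Y$ is the identity.

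Write $[e,K]=gM_0(e)f$, with $M_0(e)$ rectangular. The Jacobi identity $[Y,[X,K]]=[X,[Y,K]]$ becomes
$$
g\,\big(M_0(X)Yf-M_0(Y)Xf\big)=\big(gY\,M_0(X)-gX\,M_0(Y)\big)\,f .
$$
The left side lies in $\mathcal O\otimes\mathcal G_\ell$ and the right side in $\mathcal F_\ell\otimes\mathcal O$. Both are therefore equal to $gN_0f$ for a constant matrix $N_0$. Put $L_0=M_0(X)Y-M_0(Y)X-N_0$. By linear independence, $L_0f=0$ and $gL_0=0$. The square matrix
$$
L=\begin{pmatrix}L_0&L_g\\ L_f&0\end{pmatrix}
$$
is a pencil, since its coefficient of $Y$ is invertible. It satisfies (1.5) with the column $(f;0)$ and the row $(g,0)$. This proves (ii).

In (i), sufficiency is clear. Let $K$ be doubly integrable, and let $\mathcal F$ and $\mathcal G$ be the left and right modules generated by the factors in $[P,K]$ and $[Q,K]$. Call a pair $(S_1,S_2)$ of elements of $\mathcal F\otimes_{\mathbb C}\mathcal G$ *closed* if $[P,S_2]=[Q,S_1]$. Call it *exact* if it equals $([P,Z],[Q,Z])$ for some $Z\in\mathcal F\otimes_{\mathbb C}\mathcal G$. By the Jacobi identity, $([P,K],[Q,K])$ is closed.

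If $\mathcal F$ is replaced by $\mathbb A$, every closed pair is exact. To see this, filter by the degree in $\mathbb A$. The top terms satisfy $P\bar S_2=Q\bar S_1$ in $\mathbb C[P,Q]\otimes\mathcal G$, so they have the form $(P\bar Z,Q\bar Z)$. Subtracting an exact pair lowers the degree, and induction applies. The conclusion passes to free modules and their direct summands. By symmetry, closed pairs are exact whenever either module is projective.

The Weyl algebra is a hereditary Noetherian domain. Hence each finitely generated module is the direct sum of its torsion submodule and a projective module ([MR], §§5.7 and 7.5). Decompose $\mathcal F$ and $\mathcal G$ in this way. Our closed pair splits into four closed pairs, and the three involving a projective summand are exact. So there is a kernel $Z$ of finite rank such that the commutators of $K-Z$ involve only torsion elements, that is, holonomic functions. By (ii), $K-Z$ is of Lax type.

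The proof used only the module structures and the fact that the algebraic tensor product embeds in the space of kernels. It therefore applies to distributions as well. Q.E.D.

*Remark.* For a tempered kernel on the line, double integrability means that the operator and its Fourier transform are both integrable. A holonomic distribution is analytic outside a finite set. Thus, up to finite rank, the existence of an integrable dual forces both the finite set of endpoints and the differential equations with rational coefficients that are assumed in [HI, TW1]. Theorem 2.4 makes no assertion about a non-holonomic remainder $Z$.

## 4. Special Cases and Applications

### 4a. Gaussian kernels and simply-laced systems

Take $r=0$ and the frames $(X_i,Y_i)=(Q-s_iP,P)$. The equations $[e,K]=0$ force $K$ to vanish within each class. Between sheets $j,l$ with slopes $s\neq s'$ they give
$$
K(x,y)=\frac{c_{jl}}{\sqrt{s-s'}}\exp\left(-\frac{(x-y)^2}{2(s-s')}\right).\tag{4.1}
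$$
For arbitrary constants $c_{jl}$ this satisfies (2.2), and every frame is regular.

Let $S=\operatorname{diag}(s_a)$, $T_0=\operatorname{diag}(t_a)$ and $\Omega_{ab}=(s_a-s_b)\epsilon_bR(t_b,t_a)$. In the frames $(Q-\sigma P,P)$ and $(P,-Q)$, the pencil $\mathbf L$ gives respectively
$$
(S-\sigma)\psi'=(\lambda-T_0-\Omega)\psi,\qquad \psi'=-(\lambda S+T_0+\Omega)\psi.\tag{4.2}
$$
When the endpoints within each class are distinct, these are the linear systems of [B] for the complete $k$–partite graph whose nodes are the endpoints. They have rank $n$, except at $\sigma=s_i$. There the $n_i$ endpoints of class $i$ become simple poles, and the rank is $n-n_i$.

By Theorem 3.1, the determinant of (4.1) is the $\tau$–function of all these systems. Evaluating (2.17) at $\sigma=s_a$ gives
$$
\frac{\partial\ln\tau}{\partial t_a}=-\sum_{b,c}\frac{\Omega_{ab}\,\Omega_{ca}}{(s_b-s_a)(s_c-s_a)}
\left((t_a-t_b)\delta_{bc}-\Omega_{bc}-\sum_{a'}\frac{\Omega_{ba'}\Omega_{a'c}}{t_a-t_{a'}}\right).\tag{4.3}
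$$
Here $b,c$ run over the endpoints outside the class of $t_a$, and $a'$ over the other endpoints of that class. The cubic term is absent for $k=2$, which is the case of [HI].

### 4b. Poles of higher order

Let $U_{\rm vac}=\sum_{\ell=0}^pB_\ell\lambda^\ell$, with $p\ge1$ and $B_p$ invertible. Invertibility can be arranged by adding a scalar multiple of $\lambda^p$. Put $B_\ell=0$ for $\ell>p$. In a frame $(X,Y)$, define a pencil by the block matrices
$$
M(X)=I\oplus0,\qquad M(Y)=(B_{\ell+\ell'+1})_{0\le\ell,\ell'<p},\qquad N=B_0\oplus(-B_{\ell+\ell'})_{1\le\ell,\ell'<p}.\tag{4.4}
$$
Suppose that $Yf_0=U_{\rm vac}(X)f_0$ and $g_0Y=g_0U_{\rm vac}(X)$. Then $f=(X^\ell f_0)_{\ell<p}$ and $g=(g_0X^\ell)_{\ell<p}$ satisfy $Lf=0$ and $gL=0$. Both $C_{22}$ and $M(Y)$ are block anti-triangular, with $-B_p$ and $B_p$ respectively on the antidiagonal. Hence $(X,Y)$ and the Fourier dual frame $(Y,-X)$ are both regular.

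On sheets with frame $(X,Y)$, consider a holomorphic kernel $K=g_0(y)f_0(x)/(x-y)$. It satisfies
$$
[Y,K]=g_0(y)\,\frac{U_{\rm vac}(x)-U_{\rm vac}(y)}{x-y}\,f_0(x)=g(y)M(Y)f(x),
$$
so it is of Lax type. Its determinant is thus also the $\tau$–function of the system in the frame $(Y,-X)$, which is linear in the spectral variable. For deformations of the endpoints, this supplies the dual system whose construction was deferred in Section 4b of [HI].

### 4c. Dyson processes

Use the frames of Section 4a, with real slopes $s_i$ interpreted as observation times. At each time choose disjoint bounded intervals, and let $\#_j$ be the number of particles in the $j$th interval.

For the sine process, $\mathbb E\prod_j(1-\gamma_j)^{\#_j}$ is the Fredholm determinant of the extended sine kernel (see [TW2], where the normalization differs). Between sheets $j,l$ with times $s,s'$ this kernel is
$$
K=\gamma_l\left(\frac1{2\pi}\int_{-\pi}^{\pi}e^{iz(x-y)-(s-s')z^2/2}dz-\mathbf 1_{s>s'}\frac{e^{-(x-y)^2/2(s-s')}}{\sqrt{2\pi(s-s')}}\right).\tag{4.5}
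$$
It satisfies (2.2) and $[P,K]=0$. In $[Q,K]=(x-y)K+(s-s')K_x$, the Gaussian term drops out and the integrand is a total derivative. This gives (1.5) with $M(Q)=I$, $M(P)=0$, $N=\operatorname{diag}(i\pi,-i\pi)$ and
$$
f=e^{-\pi^2s/2}\begin{pmatrix}e^{i\pi x}\\ e^{-i\pi x}\end{pmatrix},\qquad
g=\frac{\gamma_l\,e^{\pi^2s'/2}}{2\pi i}\big(e^{-i\pi y},\,-e^{i\pi y}\big).
$$
All frames are regular, so Theorem 3.1 has the following consequence.

**Corollary 4.1:** *The multi-time generating function of the sine process, wherever it is nonzero, is the $\tau$–function of each of the following isomonodromic families:*

1. *for each observation time $s_i$, a system of rank $n-n_i+2$ in the position variable, with simple poles at the $n_i$ endpoints observed at that time;*
2. *for every other $\sigma\in\mathbb C$, a system of rank $n+2$ that is linear in $\lambda$;*
3. *a system of rank $n$ in the Fourier variable, with simple poles at $\pm i\pi$.*

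*The deformation parameters are the endpoints and the observation times, with $s_i$ held fixed in the first case.*

For a single time, the first family is the $2\times2$ system of [JMMS].

Finally, let $\vartheta$ be a polynomial of degree $p+1\ge3$. Replace the first term in the parentheses of (4.5) by
$$
\frac1{(2\pi i)^2}\iint\frac{e^{xz+sz^2/2+\vartheta(z)}}{e^{yw+s'w^2/2+\vartheta(w)}}\,\frac{dz\,dw}{z-w},
$$
taken over separated contours that end in the sectors of decay. Up to normalization and changes of variables, degrees three and four give the extended Airy and Pearcey kernels [TW2, TW3].

Applying $[P,\cdot\,]$ removes the denominator $z-w$. After an integration by parts, $[-Q,\cdot\,]$ replaces $1/(z-w)$ by $(\vartheta'(z)-\vartheta'(w))/(z-w)$. The kernel is therefore of Lax type for the pencil (4.4), with $(X,Y)=(P,-Q)$ and $U_{\rm vac}=\vartheta'$. Since $p\ge2$, the matrix $M(Y+\sigma X)$ is invertible for every $\sigma$, so all frames are regular.

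The frame $(P,-Q)$ is the Fourier variable used in [BC]. Theorem 3.1 shows that, on bounded intervals, the same determinant is also the $\tau$–function of a system of rank $p+n-n_i$ in the position variable at each observation time.
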